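\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath}

\def\CC{\mathbb C}
\def\PP{\mathbb P}
\def\ZZ{\mathbb Z}
\def\cO{{\mathcal O}}
\def\fg{{\mathfrak g}}
\def\fpg{{\mathfrak{pg}}}
\def\fsl{{\mathfrak{sl}}}
\def\fgl{{\mathfrak{gl}}}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Ext{{\rm Ext}}
\def\Pic{{\rm Pic}}
\def\tr{{\rm tr}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}

\title[Fano manifolds of small index with big tangent bundle]{Prime Fano manifolds of small index\linebreak with big tangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
H\"oring and Liu expected a Fano manifold of Picard number one with big tangent
bundle to have high index. We show that this fails: for each $r\ge 3$ there are
such manifolds of index and pseudoindex $r$ and of arbitrarily large dimension.
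They are moduli spaces of Kronecker modules. More generally, the tangent bundle
of every fine moduli space of representations of an acyclic quiver is big. We
also prove that such a moduli space is a compactification of an affine space when
its Picard number is at most four. This applies to all smooth Kronecker moduli
spaces with coprime dimension vector.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preliminary: big tangent bundles}
Let $X$ be a complex projective manifold. Its tangent bundle is {\it big} if the
tautological class on the bundle of lines in $T^*X$ is big. We call a Fano manifold
{\it prime} if $\Pic(X)=\ZZ L$, with $L$ ample. Its {\it index} is the integer $r$
such that $-K_X=rL$, and its {\it pseudoindex} is the least anticanonical degree of
a rational curve.

Bigness is a strong condition on a prime Fano manifold. H\"oring, Liu and Shao
showed that it fails for all smooth hypersurfaces of degree at least three
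\cite{hls}. H\"oring and Liu proved that the del Pezzo threefold of degree five is
the only prime Fano manifold of dimension at least two with big tangent bundle
that contains a rational curve with trivial normal bundle \cite{hl}. They also
excluded index one when the variety of minimal rational tangents is not dual
defective. On this evidence they formulated, in \cite[\S 1.1]{hl}, the following
expectation.

\medskip
${\bf (\ast)}$ {\it A prime Fano manifold with big tangent bundle should have a
rather high index.}

\medskip
The known examples support it. Liu's list \cite{liu} consists of the rational
homogeneous spaces of Picard number one, the horospherical ones, and finitely many
further families. Each value of the index occurs in it only finitely many times.

No numerical bound is specified in $(\ast)$. We will show that no bound tending to
infinity with the dimension can hold, and that not even index three can be excluded
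in large dimension.

\subsection{Kronecker moduli spaces}
Let $U$ and $W$ be vector spaces of coprime dimensions $m$ and $n$. A {\it Kronecker
module} is a $q$-tuple $A=(A_1,\ldots,A_q)$ of linear maps from $U$ to $W$. It is
{\it stable} if, for every nonzero subspace $U'\subset U$,
$$m\,\dim\big(A_1U'+\cdots+A_qU'\big)\ \ge\ n\,\dim U'.$$
The isomorphism classes of stable modules form a projective manifold $N(q;m,n)$.
For $m=1$ this is a Grassmannian. In general these spaces are prime Fano manifolds,
of index $q$ when their dimension is positive; see Dr\'ezet \cite{dr} and Franzen,
Reineke and Sabatini \cite{frs}.

They are the simplest {\it quiver moduli spaces}. In this paper the term always
means a nonempty moduli space of stable representations of an acyclic quiver, for a
dimension vector which is coprime for the stability. The definitions are recalled
in {\bf 2.1}.

\subsection{The principal results and structure of the paper}
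Our answer to $(\ast)$ is the following.

\begin{theo}\label{main}
Let $r\ge 3$ and $m\ge 3$. Then $X=N(r;m,m+1)$ is a prime Fano manifold of dimension
$(r-2)m(m+1)$, whose index and pseudoindex are both equal to $r$. Its tangent bundle
is big, and $H^0(X,T_X)\simeq\fsl_r$.
\end{theo}

For instance, index three occurs in dimensions $12,20,30,\ldots$, always with an
automorphism group of dimension eight. So bigness does not bound the codimension
of the general orbit of ${\rm Aut}(X)$ either.

\smallskip
In section 2 we prove that the tangent bundle of {\it every} quiver moduli space of
positive dimension is big (Theorem \ref{big}). We construct symmetric tensors as the
leading terms of functions on a twisted cotangent bundle. The twisted bundle is useful
because a general level set of the moment map contains only simple representations.
That observation is standard in the theory of quiver varieties \cite{cb,cbv}. The
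passage from functions on a twisted cotangent bundle to bigness is close to an
argument of Greb and Wong, who assume this bundle to be affine \cite{gw}.

\smallskip
In section 3 we compute the invariants of Kronecker moduli spaces and complete the
proof of Theorem \ref{main}. The Picard group and the index are known \cite{dr,frs},
and vector fields on quiver moduli were determined by Belmans, Brecan, Franzen and
Reineke \cite{bbfr}. We include short proofs in the range that we need.

\smallskip
In section 4 we turn to a second question on the same varieties. Hirzebruch asked for
the compactifications of $\CC^N$ with second Betti number one \cite[Problem 27]{hi};
see \cite{cppz} for a survey. Quiver moduli spaces are rational by Schofield's theorem
\cite{sch}, and Reineke conjectured that they have cell decompositions \cite{re}. This
would give them a dense affine cell. Decompositions are known for special Kronecker
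moduli spaces \cite{re,bf}. The sixfold $N(3;2,3)$ is one of the varieties of reductions,
which Iliev and Manivel showed to contain a dense affine cell by means of a torus action
with isolated fixed points \cite{im}. In general the fixed points are not isolated.

\begin{theo}\label{affine}
A quiver moduli space of dimension $N$ and Picard number at most four contains a Zariski
open subset isomorphic to $\CC^N$. In particular, every Kronecker moduli space of positive
dimension is a compactification of an affine space with $b_2=1$.
\end{theo}

Our proof also uses torus actions. We follow only the fixed component whose attracting
set is open. It is again a quiver moduli space, and its Picard number is no larger. After
a change of quiver (Proposition \ref{reduction}) it carries a new torus action, and the
process can be repeated.

\smallskip
We do not decide whether a prime Fano manifold of large dimension with big tangent bundle
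can have index one or two. Nor do we prove Reineke's conjecture: Theorem \ref{affine}
provides only the open cell.

\section{Tangent bundles of quiver moduli spaces}

\subsection{Notations}
Let $Q$ be a finite quiver, with vertex set $Q_0$ and arrows $a:s(a)\to t(a)$. Fix vector
spaces $V_i$ of dimensions $d_i>0$, for $i\in Q_0$, and let
$$R=\bigoplus_a\Hom(V_{s(a)},V_{t(a)}),\qquad G=\prod_i GL(V_i),\qquad PG=G/\CC^*.$$
We write $\fg$ and $\fpg$ for the Lie algebras of $G$ and $PG$. An element $x\in\fg$ acts
on $A\in R$ by $(x\cdot A)_a=x_{t(a)}A_a-A_ax_{s(a)}$.

A {\it stability} is a linear form $\theta(e)=\sum_i\theta_ie_i$, with integer coefficients,
such that $\theta(d)=0$. It defines a character $\chi(g)=\prod_i\det(g_i)^{\theta_i}$ of $PG$.
A representation is {\it semistable} if $\theta(e)\ge 0$ for the dimension vector $e$ of each
of its subrepresentations. It is {\it stable} if the inequality is strict for $e\ne 0,d$. We
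say that $d$ is {\it $\theta$-coprime} if $\theta(e)\neq 0$ whenever $0\le e\le d$ and
$e\ne 0,d$. The two notions of stability then agree.

We use the following results of King \cite{king}; see also \cite{re}.

\medskip
-- For any finite quiver, with or without oriented cycles, $A\in R$ is semistable if and only
if $f(A)\neq 0$ for some polynomial $f$ on $R$ and some $k\ge 1$ such that
$f(gA')=\chi(g)^kf(A')$ for all $g$ and $A'$. Such an $f$ is a {\it semi-invariant of weight
$\chi^k$}.

-- Suppose that $Q$ is acyclic, that $d$ is $\theta$-coprime, and that the stable locus $R^s$
is not empty. Then $M=M^{\theta}(Q,d)=R^s/PG$ is an irreducible projective manifold, and
$p:R^s\to M$ is a principal $PG$-bundle. The line bundle $L$ associated with $\chi$ is ample.

\medskip
From now on $M$ is such a manifold. The quiver is connected, because stable representations are
indecomposable. We have an equivariant exact sequence
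\begin{equation}\label{euler}
0\longrightarrow\fpg\otimes\cO_{R^s}\longrightarrow R\otimes\cO_{R^s}\longrightarrow
p^*T_M\longrightarrow 0,
\end{equation}
whose first map sends $x$ to the vector field $A\mapsto x\cdot A$. In particular
\begin{equation}\label{dim}
\dim M=1-\sum_id_i^2+\sum_ad_{s(a)}d_{t(a)}.
\end{equation}

\begin{lemm}\label{pic}
The character group of $PG$, which has rank $|Q_0|-1$, surjects onto $\Pic(M)$. This map is an
isomorphism if $R-R^s$ has codimension at least two in $R$.
\end{lemm}

\begin{proof}
Line bundles on $M$ are $PG$-linearized line bundles on $R^s$. Since $R^s$ is open in an affine
space, every line bundle on it is trivial. Since $PG$ is connected, the linearizations of the
trivial bundle are given by characters. A character lies in the kernel exactly when it is the
weight of a nowhere vanishing semi-invariant function on $R^s$. Under the codimension hypothesis
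such a function is constant.
\end{proof}

\subsection{The tangent bundle is big}

\begin{theo}\label{big}
Let $M$ be a quiver moduli space of positive dimension. Then
$$H^0(M,S^jT_M\otimes L^{-k})\neq 0$$
for some positive integers $j$ and $k$. In particular $T_M$ is big.
\end{theo}

\begin{proof}
Identify $R^*$ with $\bigoplus_a\Hom(V_{t(a)},V_{s(a)})$ by the trace pairing. A point $(A,B)$ of
$R\oplus R^*$ is then a representation of the double quiver. For $x\in\fg$ we have
$$\langle B,x\cdot A\rangle=\sum_i\tr\big(x_i\,\mu_i(A,B)\big),\qquad
\mu_i(A,B)=\sum_{t(a)=i}A_aB_a-\sum_{s(a)=i}B_aA_a.$$
Consider the $G$-stable variety
$$Z=\{(A,B)\in R^s\times R^*,\quad \mu_i(A,B)=\theta_i\,{\rm Id}_{V_i}\ \ \forall i\in Q_0\}.$$
The linear form $x\mapsto\sum_i\theta_i\tr(x_i)$ descends to $\fpg$, because $\theta(d)=0$. For
stable $A$, the map $x\mapsto x\cdot A$ embeds $\fpg$ in $R$, and the fibre of $Z$ over $A$ is the
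set of extensions of this linear form to $R$. By the dual of (\ref{euler}), $Z\to R^s$ is therefore
a $G$-equivariant torsor under the vector bundle $p^*T^*_M$.

Choose a point $(A,B)\in Z$. Let $(V_i')$ be a subrepresentation of $(A,B)$, of dimension vector $e$.
Taking traces on the $V_i'$, we get
$$\theta(e)=\sum_i\tr\big(\mu_i(A,B)|_{V'_i}\big)=0,$$
since the two contributions of each arrow cancel. By coprimality, $e=0$ or $e=d$. Thus $(A,B)$ is a
simple representation of the double quiver. In particular it is semistable for the {\it opposite}
stability $-\theta$. By King's criterion for the double quiver, there is a semi-invariant $f$ on
$R\oplus R^*$, of weight $\chi^{-k}$ with $k\ge 1$, such that $f(A,B)\ne 0$.

The restriction of $f$ to $Z$ is nonzero, and polynomial on each fibre. Let $j$ be the maximum of its
degrees on the fibres. The homogeneous part of degree $j$ of a polynomial of degree at most $j$ on an
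affine space is independent of the choice of origin. So the local leading parts of $f|_Z$ glue to a
nonzero section of $p^*S^jT_M$. This section has weight $\chi^{-k}$, since $G$ acts on the fibres by
affine maps. It descends to a nonzero section of $S^jT_M\otimes L^{-k}$. As $L$ is ample and
$\dim M>0$, we have $j\ge 1$.

Finally, let $\zeta$ be the tautological class on the bundle of lines in $T^*M$, and denote again by
$L$ the pull-back of $L$. We have shown that $j\zeta-kL$ is effective. Choose $c>0$ such that
$\zeta+cL$ is ample. Then
$$(k+cj)\,\zeta=k\,(\zeta+cL)+c\,(j\zeta-kL)$$
is the sum of an ample class and an effective class. Hence $\zeta$ is big.
\end{proof}

\section{Geometry of Kronecker moduli spaces}

In this section $Q$ has two vertices and $q\ge 3$ arrows from the first to the second. Thus
$R=\Hom(U,W)\otimes\CC^q$, with $d=(m,n)$ and $\gcd(m,n)=1$. We take $\theta(a,b)=mb-na$, for which
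$d$ is coprime. The corresponding character is
$$\chi=(\det\nolimits_W)^m(\det\nolimits_U)^{-n},$$
and it generates the character group of $PG$. We suppose throughout the section that
\begin{equation}\label{range}
3\le m\le n\le qm/2 .
\end{equation}
This holds for $n=m+1$ and all $m\ge 3$.

\subsection{The unstable locus}

\begin{lemm}\label{codim}
The locus $R-R^s$ has codimension at least three. In particular, the space $X=N(q;m,n)$ is not empty.
\end{lemm}

\begin{proof}
An unstable module has a subrepresentation $(U',W')$ of dimension $(a,n-c)$, with
$$\delta:=na+mc-mn>0.$$
This forces $a\ge 1$ and $c\ge 1$. For fixed $(U',W')$, the inclusions $A_iU'\subset W'$ are $qac$
independent linear conditions. Letting the two subspaces vary, we find that these modules form a set
of codimension at least
$$qac-a(m-a)-c(n-c)=ac\Big(q-\frac mn-\frac nm\Big)+\delta\Big(\frac an+\frac cm\Big).$$
Here we used $m-a=(mc-\delta)/n$ and $n-c=(na-\delta)/m$.

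Since $1\le n/m\le q/2$, we have
$$q-\frac mn-\frac nm\ \ge\ \frac q2-\frac 2q\ \ge\ \frac 56.$$
Moreover $n(a+c)\ge na+mc>mn$, so that $ac\ge a+c-1\ge m\ge 3$. The codimension is therefore greater
than $5/2$.
\end{proof}

\subsection{Index and pseudoindex}

\begin{prop}\label{index}
We have $\Pic(X)=\ZZ L$ and $-K_X=qL$. If $n=m+1$, then $X$ contains a rational curve of degree one
with respect to $L$.
\end{prop}

\begin{proof}
The first assertion follows from Lemmas \ref{pic} and \ref{codim}. The group $G$ acts trivially on
$\det\fpg$, and through $\chi^q$ on $\det R$. By (\ref{euler}), this gives $-K_X=qL$.

Let now $n=m+1$. We define two Kronecker modules. The module $E'$, of dimension $(m-1,m)$, maps the
polynomials in $z$ of degree at most $m-2$ to those of degree at most $m-1$. Its first arrow is the
inclusion, its second is multiplication by $z$, and the others are zero. A nonzero submodule of $E'$
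has dimension $(a,b)$ with $b\ge a+1$ and $a\le m-1$. Hence
$$\theta(a,b)\ \ge\ m(a+1)-(m+1)a=m-a\ \ge\ 1.$$
The module $E''$ has dimension $(1,1)$ and a nonzero first arrow. On its three submodules $\theta$
takes the values $0$, $m$ and $-1$, the last one on $E''$ itself.

Let $E$ be an extension of $E''$ by $E'$, and let $F\subset E$ be a submodule with $\theta(F)<0$. The
values just computed show that $F\cap E'=0$ and that $F$ surjects onto $E''$. So the extension splits.
Every nonsplit extension is therefore stable.

The Euler form of the quiver gives
$$\dim\Ext^1(E'',E')\ \ge\ qm-(m-1)-m\ \ge\ 2.$$
A line in $\PP\,\Ext^1(E'',E')$ thus parametrizes a family of stable modules
$$0\longrightarrow E'\otimes\cO_{\PP^1}(1)\longrightarrow{\mathcal E}\longrightarrow
E''\otimes\cO_{\PP^1}\longrightarrow 0.$$
The pull-back of $L$ by the resulting morphism $\PP^1\to X$ has degree $m\cdot m-(m+1)(m-1)=1$.
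\end{proof}

\subsection{Vector fields}

\begin{prop}\label{fields}
The action of $GL_q$ on the arrows induces an isomorphism $\fsl_q\simeq H^0(X,T_X)$.
\end{prop}

\begin{proof}
By Lemma \ref{codim}, $H^0(R^s,\cO)=\CC[R]$ and $H^1(R^s,\cO)=0$. Take global sections in (\ref{euler}),
and then invariants under the reductive group $G$. We obtain
$$H^0(X,T_X)=(\CC[R]\otimes R)^G\big/(\CC[R]\otimes\fpg)^G.$$
The homotheties of $W$ act on $R$ by scalar multiplication, and on $\fpg$ trivially. So an equivariant
polynomial map $R\to R$ is linear, and an equivariant polynomial map $R\to\fpg$ is constant. By Schur's
lemma the numerator is $\End_G(R)=\fgl_q$. The denominator is the one-dimensional space $\fpg^G$, which
maps onto the scalars of $\fgl_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $q=r$ and $n=m+1$. By (\ref{dim}), the dimension of $X$ is $(r-2)m(m+1)$. By Proposition
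\ref{index}, $X$ is a prime Fano manifold of index $r$, and it contains a rational curve of
anticanonical degree $r$. All anticanonical degrees are multiples of $r$, so the pseudoindex is $r$.
The last two assertions are Theorem \ref{big} and Proposition \ref{fields}.
\end{proof}

\section{Compactifications of affine spaces}

We return to an arbitrary quiver moduli space $M$.

\subsection{Removing the unstable divisors}
We need the following consequence of the slice theorem \cite[III.1]{luna}. Let a reductive group $G$
act on a smooth irreducible affine variety $\Omega$, with $\CC[\Omega]^G=\CC$. Then there is a unique
closed orbit $Gx$, the stabilizer $H$ of $x$ is reductive, and
$$\Omega\simeq G\times^HR',\qquad R'=T_x\Omega/T_x(Gx).$$
The interpretation of such slices by quivers is classical; see \cite{al}.

\begin{prop}\label{reduction}
The variety $M$ is isomorphic to a quiver moduli space $M^{\theta'}(Q',d')$ whose unstable locus has
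codimension at least two. The quiver $Q'$ has $\rho(M)+1$ vertices, where $\rho(M)$ is the Picard number.
\end{prop}

\begin{proof}
Let $\Omega\subset R$ be the complement of the divisorial components of $R-R^s$. It is a $G$-stable
affine open set containing $R^s$. An invariant function on $\Omega$ descends to the projective variety
$M$, so it is constant. Luna's theorem applies. Let $A\in\Omega$ have closed orbit, with stabilizer
$H={\rm Aut}(A)$.

If $J$ is the radical of the algebra $\End(A)$, then $1+J$ is a normal unipotent subgroup of the
reductive group $H$. Hence $J=0$, and we can write
$$A=\bigoplus_{i}S_i\otimes\CC^{d'_i},\qquad \dim\Hom(S_i,S_j)=\delta_{ij},\qquad
H=\prod_iGL_{d'_i}.$$
The normal space to the orbit of $A$ is the $H$-module
$$R'=\Ext^1(A,A)=\bigoplus_{i,j}\Ext^1(S_i,S_j)\otimes\Hom(\CC^{d'_i},\CC^{d'_j}).$$
This is the representation space, in dimension $d'$, of the quiver $Q'$ that has $\dim\Ext^1(S_i,S_j)$
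arrows from $i$ to $j$. We have $\CC[R']^H=\CC[\Omega]^G=\CC$. The trace along an oriented cycle would
be a nonconstant invariant, so $Q'$ is acyclic.

The restriction of $\chi$ to $H$ is the character of the stability $\theta'_i=\theta(\dim S_i)$. The
vector $d'$ is $\theta'$-coprime. Indeed, if $0\le e\le d'$ and $e\ne 0,d'$, then $\sum_ie_i\dim S_i$
lies between $0$ and $d$ and is equal to neither.

In $\Omega\simeq G\times^HR'$, the open set $R^s$ has the form $G\times^HR''$, with $R''\subset R'$ open
and $H$-stable. Thus $M\simeq R''/H$. Semi-invariants of weight $\chi^k$ on $R$ restrict to
semi-invariants on $R'$, so every point of $R''$ is $\theta'$-semistable, hence stable. It follows that
$M$ is an open subset of $M^{\theta'}(Q',d')$. The former is projective and the latter is irreducible,
so they coincide, and $R''$ is the whole stable locus of $R'$. Its complement has codimension at least
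two, because $\Omega-R^s$ has. Lemma \ref{pic} gives the number of vertices.
\end{proof}

\begin{coro}
Every quiver moduli space of Picard number one is a Kronecker moduli space.
\end{coro}

\subsection{Torus actions}
For an arrow $a$, let $\CC^*$ act on $R$ by multiplying $A_a$ and fixing the other components. This action
commutes with $G$ and preserves stability, so it descends to $M$.

\begin{lemm}\label{nontrivial}
Suppose that $R-R^s$ has codimension at least two, and that the underlying graph of $Q$ remains connected
when $a$ is deleted. Then the action on $M$ is not trivial.
\end{lemm}

\begin{proof}
The action on $R$ is generated by the vector field $\xi(A)=(\delta_{ab}A_b)_b$. Suppose that the action on
$M$ is trivial. By (\ref{euler}), there is a unique morphism $\varphi:R^s\to\fpg$ such that
$\xi(A)=\varphi(A)\cdot A$. By uniqueness, $\varphi$ is $G$-equivariant and satisfies
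$\varphi(tA)=\varphi(A)$ for $t\in\CC^*$. By the codimension hypothesis it extends to $R$, so it is
constant.

Being $G$-invariant, its value is represented by a family of scalars $(c_i)_{i\in Q_0}$. Then
$c_{t(b)}-c_{s(b)}=\delta_{ab}$ for every arrow $b$. The arrows $b\neq a$ force all the $c_i$ to be
equal, and this contradicts the equation for $b=a$.
\end{proof}

\begin{lemm}\label{fixed}
Each connected component of the fixed locus of this action is a quiver moduli space.
\end{lemm}

\begin{proof}
Let $\hat Q$ have vertex set $Q_0\times\ZZ$, and an arrow from $(s(b),k)$ to $(t(b),k+\delta_{ab})$ for
each arrow $b$ of $Q$ and each $k\in\ZZ$. Put $\hat\theta_{(i,k)}=\theta_i$. By Weist's theorem
\cite[Theorem 3.8]{we}, stated for arbitrary weights in \cite[\S 3]{bf}, each fixed component is a moduli
space of $\hat\theta$-stable representations of $\hat Q$. Its dimension vector $\beta$ satisfies
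$\sum_k\beta_{(i,k)}=d_i$. The support of $\beta$ is a finite acyclic quiver, and $\beta$ is
$\hat\theta$-coprime because $d$ is $\theta$-coprime.
\end{proof}

Let $\CC^*$ act on an irreducible projective manifold $X$. By the theorem of Bia{\l}ynicki-Birula
\cite{bb}, there is a smooth fixed component $S$, the {\it source}, such that
$$X^+=\{x\in X,\ \lim_{t\to 0}t\cdot x\in S\}$$
is open in $X$. The limit map $\pi:X^+\to S$ is a locally trivial fibration in affine spaces.

\begin{lemm}\label{source}
The restriction $\Pic(X)\to\Pic(S)$ is surjective. If $S$ has a dense open subset isomorphic to an
affine space, then so has $X$.
\end{lemm}

\begin{proof}
For a line bundle $\Lambda$ on $S$, the line bundle $\pi^*\Lambda$ on $X^+$ extends to the manifold $X$.
Any extension restricts to $\Lambda$ on $S$.

Let $S_0\simeq\CC^s$ be open in $S$. As $\pi$ is an affine morphism, $\pi^{-1}(S_0)$ is affine. Its
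coordinate ring ${\mathcal A}$ is nonnegatively graded by the action, with ${\mathcal A}_0=\CC[S_0]$. The
ideal $I={\mathcal A}_{>0}$ defines $S_0$. So $I/I^2$ is a graded projective ${\mathcal A}_0$-module, of
rank $\dim X-s$. A graded splitting of $I\to I/I^2$ gives a homomorphism
$${\rm Sym}_{{\mathcal A}_0}(I/I^2)\longrightarrow{\mathcal A},$$
which is surjective by induction on the degree. Both rings are domains of dimension $\dim X$, so it is an
isomorphism. By the Quillen--Suslin theorem $I/I^2$ is free. Hence ${\mathcal A}$ is a polynomial ring.
\end{proof}

\subsection{The open cell}

\begin{proof}[Proof of Theorem \ref{affine}]
We use induction on $\dim M$. If $\dim M\le 1$, then $M$ is a point or a smooth unirational curve, and the
claim is clear.

Let $\dim M\ge 2$ and $\rho(M)\le 4$. By Proposition \ref{reduction}, we may suppose that the unstable locus
has codimension at least two and that $Q$ has at most five vertices. A tree with at most five vertices is
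a Dynkin diagram or the extended diagram $\tilde D_4$. Its quadratic form
$\sum_id_i^2-\sum_ad_{s(a)}d_{t(a)}$ is nonnegative, which by (\ref{dim}) would give $\dim M\le 1$. So the
connected graph underlying $Q$ is not a tree. Choose an arrow $a$ whose deletion leaves it connected; it
may be one of several parallel arrows.

By Lemma \ref{nontrivial}, scaling $a$ defines a nontrivial action of $\CC^*$ on $M$. Its source $S$
therefore has smaller dimension than $M$. It is a quiver moduli space by Lemma \ref{fixed}, and
$\rho(S)\le\rho(M)\le 4$ by Lemma \ref{source}. By induction, $S$ contains a dense affine space. By Lemma
\ref{source} again, so does $M$.

A Kronecker moduli space of positive dimension has Picard number one by Lemma \ref{pic}, so the result
applies to it. Being rational, it has $b_2=\rho=1$.
\end{proof}

\begin{coro}
For every $r\ge 3$ there are infinitely many integers $N$ such that $\CC^N$ has a compactification which is
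a prime Fano manifold of index $r$ with big tangent bundle.
\end{coro}

\noindent{\it Remark}. The induction cannot start for every quiver moduli space of Picard number five. The
moduli space of five points on $\PP^1$, with equal weights, is the del Pezzo surface of degree five, and it
has no nontrivial torus action. It does contain an affine plane, but for a different reason. We do not know
whether Theorem \ref{affine} holds with no bound on the Picard number.

\begin{thebibliography}{99}

\bibitem{al} J. Adriaenssens, L. Le Bruyn, {\it Local quivers and stable representations},
Comm. Algebra {\bf 31} (2003).

\bibitem{bbfr} P. Belmans, A.-M. Brecan, H. Franzen, M. Reineke, {\it Vector fields and admissible
embeddings for quiver moduli}, Moduli {\bf 2} (2025).

\bibitem{bb} A. Bia{\l}ynicki-Birula, {\it Some theorems on actions of algebraic groups},
Ann. of Math. {\bf 98} (1973).

\bibitem{bf} M. Boos, H. Franzen, {\it Weight spaces and attracting sets for torus actions on quiver
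moduli}, arXiv:2002.12049.

\bibitem{cppz} I. Cheltsov, J. Park, Yu. Prokhorov, M. Zaidenberg, {\it Cylinders in Fano varieties},
EMS Surv. Math. Sci. {\bf 8} (2021).

\bibitem{cb} W. Crawley-Boevey, {\it Geometry of the moment map for representations of quivers},
Compositio Math. {\bf 126} (2001).

\bibitem{cbv} W. Crawley-Boevey, M. Van den Bergh, {\it Absolutely indecomposable representations and
Kac--Moody Lie algebras}, Invent. Math. {\bf 155} (2004).

\bibitem{dr} J.-M. Dr\'ezet, {\it Cohomologie des vari\'et\'es de modules de hauteur nulle},
Math. Ann. {\bf 281} (1988).

\bibitem{frs} H. Franzen, M. Reineke, S. Sabatini, {\it Fano quiver moduli},
Canad. Math. Bull. {\bf 64} (2021).

\bibitem{gw} D. Greb, M. L. Wong, {\it Canonical complex extensions of K\"ahler manifolds},
J. London Math. Soc. {\bf 101} (2020).

\bibitem{hi} F. Hirzebruch, {\it Some problems on differentiable and complex manifolds},
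Ann. of Math. {\bf 60} (1954).

\bibitem{hl} A. H\"oring, J. Liu, {\it Fano manifolds with big tangent bundle: a characterisation of
$V_5$}, arXiv:2110.07237.

\bibitem{hls} A. H\"oring, J. Liu, F. Shao, {\it Examples of Fano manifolds with non-pseudoeffective
tangent bundle}, arXiv:2003.09476.

\bibitem{im} A. Iliev, L. Manivel, {\it Severi varieties and their varieties of reductions},
J. Reine Angew. Math. {\bf 585} (2005).

\bibitem{king} A. King, {\it Moduli of representations of finite-dimensional algebras},
Quart. J. Math. Oxford {\bf 45} (1994).

\bibitem{liu} J. Liu, {\it On moment map and bigness of tangent bundles of $G$-varieties},
arXiv:2202.11433.

\bibitem{luna} D. Luna, {\it Slices \'etales}, M\'em. Soc. Math. France {\bf 33} (1973).

\bibitem{re} M. Reineke, {\it Moduli of representations of quivers}, arXiv:0802.2147.

\bibitem{sch} A. Schofield, {\it Birational classification of moduli spaces of representations of
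quivers}, Indag. Math. {\bf 12} (2001).

\bibitem{we} T. Weist, {\it Localization in quiver moduli spaces}, Represent. Theory {\bf 17} (2013).

\end{thebibliography}

\end{document}
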